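\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\mC}{\mathbb C}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\mQ}{\mathbb Q}
\newcommand{\mH}{{\mathcal H}}
\newcommand{\mE}{{\mathcal E}}
\newcommand{\mR}{{\mathcal R}}
\newcommand{\mW}{{\mathcal W}}
\newcommand{\mT}{{\mathcal T}}
\newcommand{\mP}{{\mathcal P}}
\newcommand{\mU}{{\mathcal U}}
\newcommand{\bH}{{\bf H}}
\newcommand{\vth}{\vartheta}
\newcommand{\ve}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\ti}{\tilde}
\newcommand{\p}{\partial}
\newcommand{\mats}[4]{\begin{pmatrix}#1&#2\\ #3&#4\end{pmatrix}}
\def\beq{\begin{equation}}
\def\eq{\end{equation}}
\newtheorem{predl}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theor}{Theorem}
\newenvironment{proof}{\par\noindent{\bf Proof.}}{\hfill$\scriptstyle\blacksquare$\par\medskip}

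\begin{document}

\begin{center}
{\Large\bf Exact spectrum of the elliptic q-deformed}

\vspace{3mm}

{\Large\bf anisotropic long-range spin chain}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We diagonalize the commuting Hamiltonians of the Matushko-Zotov long-range spin chain, which is built from the elliptic ${\rm GL}_M$ Baxter-Belavin $R$-matrix. For every rank $M$, every length $N$ and all admissible values of the deformation parameter and the modulus, the spectrum is that of $N-1$ independent modes with $M$ equidistant levels each, taken $M$ times. Up to the factor $1/M$, the level spacings are the frequencies of small oscillations in the classical spinless Ruijsenaars-Schneider model. They solve explicit quadratic equations, and no Bethe equations are needed. For generic parameters the Hamiltonians together with a twisted translation have simple joint spectrum, and a family of classical solitons yields a generating function for the eigenvectors. We also obtain the spectra for the modular family of equilibrium positions, for trigonometric degenerations and for the non-relativistic Sechin-Zotov chain.
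\end{abstract}

\section{Introduction: integrability and spectra of long-range spin chains}

\subsection{Isotropic models}
The Haldane-Shastry chain \cite{HS} consists of $N$ spins at the points $x_j=j/N$, coupled by $P_{ij}/\sin^2\pi(x_i-x_j)$, where $P_{ij}$ permutes two factors of $\mH=(\mC^M)^{\otimes N}$. Up to normalization and a shift, its energies are sums of the numbers $m(N-m)$. This additivity is explained by the freezing trick \cite{Polych}, which relates the chain to a many-body system at a classical equilibrium. It survives in the q-deformed chain \cite{Uglov,LPS}.

The elliptic isotropic chain of Inozemtsev is more complicated. A commuting family of Hamiltonians was constructed by Chalykh \cite{Ch}, and the known description of the eigenvalues uses transcendental equations of Bethe type \cite{Inoz}.

\subsection{Anisotropic and q-deformed models}
Sechin and Zotov \cite{SeZ} introduced the anisotropic elliptic chain
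\beq\label{SZ}
\mH_2=\sum_{i>j}\p\bar r_{ij}(x_i-x_j)\,,
\eq
where $\bar r$ is the classical limit of the Baxter-Belavin $R$-matrix \cite{BB}. Its q-deformation was found by Matushko and Zotov \cite{MZ2}, who froze their spin Ruijsenaars-Macdonald operators \cite{MZ1}. The main theorem of \cite{MZ2} states that the resulting Hamiltonians $\bH_1,\dots,\bH_{N-1}$ commute. That paper does not determine their eigenvalues, and it raises the question of completing this family when $M>2$.

Klabbers and Lamers extended the commutativity to a modular family of equilibrium positions \cite{KL2}. They also identified a twisted translation operator and showed that for $M=2$ the short-range limit is an XX chain with twisted boundary conditions \cite{KL1}. Chalykh and Matushko constructed commuting charges for (\ref{SZ}) by means of $R$-matrix Dunkl operators \cite{ChM}. The trigonometric limit of (\ref{SZ}) is a twisted Haldane-Shastry chain of the type studied by Fukui and Kawakami \cite{FK}. For $M=2$, Klabbers and Lefebvre \cite{KLef} recently studied its spectrum using a hidden ${\rm gl}(1|1)$ symmetry, which comes from an identification with a model of Basu-Mallick, Finkel and Gonz\'alez-L\'opez. To our knowledge, the spectrum of the elliptic chains has not been found away from such limits, even for (\ref{SZ}) with $M=2$.

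\subsection{Purpose and plan of the paper}

\paragraph{Purpose of the paper} is to strengthen the commutativity theorem of \cite{MZ2} to an exact solution. We prove that the joint eigenvalues of the Hamiltonians are
\beq\label{main}
\boxed{\ \mE_k(n)=\bar\mE_k+\frac1M\sum_{m=1}^{N-1}\Big(\frac{M-1}{2}-n_m\Big)\ve_m^{\{k\}}\,,\qquad n\in\{0,1,\dots,M-1\}^{N-1}\,,\ }
\eq
where each $n$ is counted $M$ times. The constant $\bar\mE_k$ is given in (\ref{mean}). The numbers $\ve_m^{\{k\}}$ are the frequencies (\ref{quad})-(\ref{epsk}) of the $k$-th classical Ruijsenaars-Schneider flow, and they do not depend on $M$. We also show that for generic parameters the twisted translation is the only operator that has to be added in order to separate all states, and we construct the eigenvectors. The precise statements are Theorems \ref{th1}-\ref{th3} in the Conclusion.

The proof treats all ranks at once. In the functional realization of the $R$-matrix due to Shibukawa-Ueno \cite{SU} and Felder-Pasquier \cite{FP}, the operators $M\bH_k$ become first order differential operators whose symbols do not depend on $M$. We show that these symbols are the Ruijsenaars-Schneider vector fields on the level set of the integrals which contains the equilibrium. Multiplication by a soliton tau-function on this level set raises $M$ by one, and all eigenvalues are obtained in this way from the trivial case $M=1$.

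Two further known ideas are used. Commuting matrices are substituted into classical integrals, as in the quantum-classical duality \cite{GZZ} and in the Dunkl operator approach \cite{Ch,ChM}. Particles are described as zeros of a Toda tau-function, following Krichever and Zabrodin \cite{KZ}.

\paragraph{Plan of the paper.} Section \ref{sect2} contains the definitions of the Hamiltonians and the frequencies. In Section \ref{sect3} we pass to differential operators and study their symbols. The solitons are constructed in Section \ref{sect4}, and the chain is diagonalized in Section \ref{sect5}. Section \ref{sect6} deals with other equilibrium positions and with limits. The Appendix contains formulae for elliptic functions, a two-site computation and a lemma on exponential sums.

\section{Elliptic chain and classical frequencies}\label{sect2}

\subsection{Hamiltonians}
We follow the conventions of \cite{MZ2}, which are recalled in Appendix A. Let $N\geq2$, $x=(x_1,\dots,x_N)$ with $x_j=j/N$, and $t=e^{2\pi\imath\hbar}$. Write $\phi(z)=\phi(\hbar,z)$, $z_{ij}=z_i-z_j$ and
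\beq\label{Uf}
U(z)=\phi(z)\phi(-z)=\wp(\hbar)-\wp(z)\,,\qquad
f(z)=\frac{U'(z)}{U(z)}=E_1(z+\hbar)+E_1(z-\hbar)-2E_1(z)\,.
\eq
The function $f$ is odd and $1$-periodic, so $\sum_{j\neq i}f(x_{ij})=0$. We call the parameters {\em admissible} if ${\rm Im}\,\tau>0$ and $\hbar\notin\frac1N\mZ+\tau\mZ$. They form a connected set.

For $I\subset\{1,\dots,N\}$ put
\beq
U_I(z)=\prod_{i<j,\ i,j\in I}U(z_{ij})\,,\qquad \p_I=\sum_{i\in I}\p_{z_i}\,,\qquad
{\bf R}_I=\overrightarrow{\prod_{i\in I}}\ \ \overleftarrow{\prod_{j<i,\ j\notin I}}\bar R_{ji}(z_{ji})\,,
\eq
where an index increases in the direction of the arrow. The Hamiltonians are
\beq\label{Hk}
\bH_k(z)=\sum_{|I|=k}\frac{1}{U_I(z)}\,{\bf R}_I\big(\p_I{\bf R}_I^{-1}\big)\,,\qquad \bH_k=\bH_k(x)\,,\qquad k=1,\dots,N-1\,.
\eq
They are holomorphic in the admissible parameters and vanish for $M=1$. The operators $H_k$ of \cite{MZ2} have the coefficients $A_I=\prod_{i\in I,j\notin I}\phi(z_{ji})=U_I^{-1}\prod_{i\in I}A_i$ in place of $U_I^{-1}$. At $z=x$ all $A_i$ take the same value $A\neq0$, so that $H_k=A^k\bH_k$. Theorem 1 of \cite{MZ2} gives
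\beq\label{comm}
[\bH_k,\bH_l]=0\,.
\eq
By (\ref{det}) the mean eigenvalue $\bar\mE_k=M^{-N}{\rm tr}\,\bH_k$ equals
\beq\label{mean}
\bar\mE_k=\frac{M-1}{2M}\sum_{|I|=k}\frac1{U_I(x)}\sum_{i\in I,\ j\notin I,\ j<i}\Big(E_1(x_{ij}-\hbar)-E_1(x_{ij}+\hbar)\Big)\,.
\eq
We also need the number $\bar v_k=\sum_{|I|=k,\,I\ni j}U_I(x)^{-1}$. It does not depend on $j$, by cyclic symmetry.

It is convenient to work with the transposed operators, which act on $\mH^*$. Let $\check R_j(z)=P_{j,j+1}\bar R_{j,j+1}(z)^T$. For an ordering $\sigma$ of $1,\dots,N$, transform the sequence $z$ into $z^\sigma=(z_{\sigma_1},\dots,z_{\sigma_N})$ by exchanges of neighbours. Each time the entries $z',z''$ in the places $j,j+1$ are exchanged, multiply on the left by $\check R_j(z'-z'')$. By the Yang-Baxter equation and unitarity, the product $W_\sigma(z)$ does not depend on the choice of exchanges.

We write $W_I$ and $z^I$ for the ordering which lists $I$ and then its complement $I^c$, both increasingly, and $W_i=W_{\{i\}}$. The matrix $W_I$ is a constant permutation operator times ${\bf R}_I^T$. Therefore
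\beq\label{HT}
\bH_k(z)^T=-\sum_{|I|=k}U_I^{-1}\,W_I^{-1}(\p_IW_I)\,.
\eq

\subsection{Twisted translation}
Define $G=W_N(x)^T\,Q_1^{-1}$ and ${\bf\Lambda}=\Lambda^{\otimes N}$, with $Q,\Lambda$ from Appendix A. Up to conventions, $G$ is the translation operator of \cite{KL1}.

\begin{lemma}\label{lemG}
The operators $G$ and ${\bf\Lambda}$ commute with all $\bH_k$, and $G{\bf\Lambda}=e^{2\pi\imath/M}{\bf\Lambda}G$. The dimension of a subspace invariant under $G$ and ${\bf\Lambda}$ is divisible by $M$. If it equals $M$, then the subspace is irreducible, and the spectrum of $G$ on it consists of all $M$-th roots of one nonzero number.
\end{lemma}
\begin{proof}
In $W_I^{-1}\circ\p_I\circ W_I$ one may replace $W_I$ by $W_\sigma$ for any $\sigma$ which starts with the elements of $I$. Indeed, the additional factors depend only on differences inside $I$ or inside $I^c$. Hence conjugation by $W_\sigma$ takes the operator $\sum_IU_I^{-1}W_I^{-1}\circ\p_I\circ W_I$ to the same operator written for $z^\sigma$. At $z=x$ its differential part is $\bar v_k\sum_j\p_{z_j}$, which annihilates $W_\sigma$. Thus $W_\sigma\bH_k^TW_\sigma^{-1}=\bH_k(x^\sigma)^T$.

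For $\sigma=(N,1,\dots,N-1)$ we have
\beq\label{xprime}
x^\sigma=x+(1,0,\dots,0)-\tfrac1N(1,\dots,1)\,.
\eq
Then (\ref{Rper}) gives $\bH_k(x^\sigma)=Q_1^{-1}\bH_kQ_1$, and $[G,\bH_k]=0$ follows. The relations with ${\bf\Lambda}$ hold because it commutes with all $R$-matrices and permutations. Finally, ${\bf\Lambda}$ permutes the generalized eigenspaces of $G$ in cycles of length $M$, which implies the remaining statements.
\end{proof}

\subsection{Classical spinless model: small oscillations}
In terms of positions $q_a$ and velocities $v_a=\dot q_a$, the Ruijsenaars-Schneider equations
\beq\label{RS}
\ddot q_a=-\sum_{b\neq a}\dot q_a\dot q_b\,f(q_{ab})
\eq
have the integrals \cite{RS}
\beq\label{hk}
h_k(q,v)=\sum_{|J|=k}\frac{v_J}{U_J(q)}\,,\qquad v_J=\prod_{a\in J}v_a\,,\qquad k=1,\dots,N\,.
\eq
The flow generated by $h_k$ moves $q_a$ with the velocity $\sum_{|J|=k,\,J\ni a}v_J/U_J(q)$. We denote time by $s$. The equilibrium is the solution $q_a=x_a+s$.

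A perturbation proportional to $e^{2\pi\imath mx_a+\ve s}$, $m=1,\dots,N-1$, solves the linearization of (\ref{RS}) if and only if
\beq\label{quad}
\ve^2-\imath\ve\sum_{j=1}^{N-1}f(x_j)\sin(2\pi mx_j)+\sum_{j=1}^{N-1}f'(x_j)\big(1-\cos(2\pi mx_j)\big)=0\,.
\eq
Replacing $m$ by $N-m$ changes the signs of the roots. We may therefore choose $\ve_1,\dots,\ve_{N-1}$ so that {\em the roots of (\ref{quad}) are $\ve_m$ and $-\ve_{N-m}$}. Under the perturbation $\delta q_a=e^{2\pi\imath mx_a}$, $\delta v_a=\ve_m\delta q_a$ the velocity of the $k$-th flow changes by $\ve_m^{\{k\}}\delta q_a$, where
\beq\label{epsk}
\ve_m^{\{k\}}=\sum_{|J|=k,\ J\ni N}\frac1{U_J(x)}\sum_{b\in J}e^{2\pi\imath mx_b}\Big(\ve_m-\sum_{d\in J,\ d\neq b}f(x_{bd})\Big)\,,\qquad \ve_m^{\{1\}}=\ve_m\,.
\eq

The list (\ref{main}) does not depend on the labelling of the roots. Indeed, write $\ve_m^{\{k\}}=\al_m\ve_m+\be_m$. The reflection $b\mapsto-b$ modulo $N$ gives $\al_{N-m}=\al_m$ and $\be_{N-m}=-\be_m$. So the exchange $\ve_m\leftrightarrow-\ve_{N-m}$ induces $\ve^{\{k\}}_m\leftrightarrow-\ve^{\{k\}}_{N-m}$ for all $k$. In (\ref{main}) it is compensated by
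\beq\label{swap}
n_m\leftrightarrow M-1-n_{N-m}\,.
\eq

\paragraph{Examples.} For $N=2$ one has $\ve_1^2=2\wp''(\frac12)/(\wp(\hbar)-\wp(\frac12))$. For $N=3$ the numbers $\ve_1$ and $-\ve_2$ are the roots of $\ve^2-\imath\sqrt3f(\frac13)\ve+3f'(\frac13)$, and $\ve_m^{\{2\}}=\ve_{3-m}/U(\frac13)$.

\section{Functional realization and velocity matrices}\label{sect3}

\subsection{Hamiltonians as differential operators}
Let $\Theta_M$ be the space of entire functions with the same quasi-periodicity as $\vth(\la)^M$. We identify it with $(\mC^M)^*$ by means of the basis
\beq\label{gl}
g_l(\la)=\sum_{r\in l+\frac M2+M\mZ}\exp\Big(\frac{\pi\imath\tau r^2}{M}+2\pi\imath r\big(\la+\tfrac12\big)\Big)\,,\qquad l=1,\dots,M\,.
\eq
Then
\beq\label{QL}
(Q^Tg)(\la)=-g\big(\la+\tfrac1M\big)\,,\qquad(\Lambda^Tg)(\la)=-e^{2\pi\imath\la+\pi\imath\tau/M}g\big(\la+\tfrac\tau M\big)\,,
\eq
and $\mH^*=\Theta_M^{\otimes N}$ is a space of functions of $N$ variables.

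Let $\mathbb V$ be the space of dimension $N!$ with basis $e_w$, where the word $w=w_1\dots w_N$ runs over the orderings of the letters $1,\dots,N$. To $g\in\mH^*$ we assign the $\mathbb V$-valued function
\beq\label{iota}
(\iota_zg)(q)=\sum_wg\Big(q_{w_1}-\frac{z_1-\hbar}{M},\ q_{w_2}-\frac{z_2-2\hbar}{M},\ \dots,\ q_{w_N}-\frac{z_N-N\hbar}{M}\Big)e_w\,.
\eq
Define matrices $\mR_j(z)$ on $\mathbb V$ by
\beq\label{mR}
\phi(z)\,\mR_j(z)\,e_{\dots ab\dots}=\phi(z,q_{ab})\,e_{\dots ab\dots}+\phi(q_{ab})\,e_{\dots ba\dots}\,,
\eq
where $a,b$ stand in the places $j,j+1$. These matrices do not depend on $M$. The next lemma is the construction of \cite{SU,FP} in the present normalization.

\begin{lemma}\label{lemFP}
If $z'$ is obtained from $z$ by exchanging $z_j$ and $z_{j+1}$, then $\iota_{z'}\check R_j(z_{j,j+1})=\mR_j(z_{j,j+1})\,\iota_z$.
\end{lemma}
\begin{proof}
Let $g\in\Theta_M^{\otimes2}$ and $b=\la_1-\la_2+z/M$, with generic $\la_1,\la_2,z$. By (\ref{per}) the function
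$$
g(\la_1+u,\la_2-u)\,\phi\big(z,\tfrac\hbar M+u\big)\,\phi(Mu,-u-b)
$$
is doubly periodic in $u$. By (\ref{QL}) the operator $(T_\al\otimes T_\al^{-1})^T$ sends $g$ to $e^{2\pi\imath\al_2(\la_1-\la_2+\omega_\al)}g(\la_1+\omega_\al,\la_2-\omega_\al)$. Hence the residues at $u=\omega_\al$ add up to $R(z)^Tg$. The other poles are $u=-\hbar/M$ and $u=-b$, so
$$
R(z)^Tg=\phi\big(\hbar,b-\tfrac\hbar M\big)\,g\big(\la_1-\tfrac\hbar M,\la_2+\tfrac\hbar M\big)+\phi\big(z,\tfrac\hbar M-b\big)\,g\big(\la_2-\tfrac zM,\la_1+\tfrac zM\big)\,.
$$
Now exchange $\la_1$ and $\la_2$, and substitute $z=z_{j,j+1}$, $\la_1=q_{w_j}-(z_{j+1}-j\hbar)/M$ and $\la_2=q_{w_{j+1}}-(z_j-(j+1)\hbar)/M$. This gives the $w$-component of the statement.
\end{proof}

Suppose that the $q_a$ are distinct modulo $\Gamma$ and $M>3N$. A function from $\Theta_M$ can have arbitrary $2$-jets at $N$ distinct points of the curve, so the $2$-jet of $\iota_zg$ at $q$ is arbitrary. Consequently,
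\begin{itemize}
\item[$(*)$] a matrix differential operator in $q$ of order at most two which annihilates $\iota_z\mH^*$ for some $M>3N$ is zero.
\end{itemize}
In particular, the $\mR_j$ obey the same braid and unitarity relations as the $\check R_j$. We denote their products by $\mW_\sigma$ and $\mW_I$.

Let $\delta_j$ be the operator which acts on the $w$-component as $\p/\p q_{w_j}$. Then $M\p_{z_j}\iota_z=-\delta_j\iota_z$. Apply $M\p_I+\delta_1+\dots+\delta_k$ to the identity $\iota_{z^I}W_I=\mW_I\iota_z$. The result is
$$
M\iota_{z^I}(\p_IW_I)=\Big(M(\p_I\mW_I)+(\delta_1+\dots+\delta_k)\circ\mW_I-\mW_I\sum_{i\in I}\delta_i\Big)\iota_z\,.
$$
Multiply by $U_I^{-1}\mW_I^{-1}$, sum over $I$ and put $z=x$. By (\ref{HT}) we get
\beq\label{inter}
K_k\,\iota_x=-M\,\iota_x\bH_k^T\,,
\eq
where
\beq\label{Kk}
K_k=\sum_{|I|=k}U_I^{-1}\,\mW_I^{-1}\Big((\delta_1+\dots+\delta_k)\circ\mW_I+M(\p_I\mW_I)\Big)\Big|_{z=x}-\bar v_k\sum_a\p_{q_a}\,.
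\eq
By (\ref{comm}) and $(*)$ we have $[K_k,K_l]=0$ for large $M$. The commutator is polynomial in $M$, so it vanishes for all $M$.

\subsection{Velocity matrices}
For $|J|=k$ let $\Pi_J$ be the coordinate projector onto the words with $\{w_1,\dots,w_k\}=J$, and let $\Pi_a=\Pi_{\{a\}}$. For generic $z$ and any $\nu\in\mC^N$ set
\beq\label{VJ}
\Pi_J^I=\mW_I^{-1}\Pi_J\mW_I\,,\qquad V_J=\sum_{|I|=|J|}\frac{\nu_I}{U_I(z)}\,\Pi_J^I\,,\qquad V_a=V_{\{a\}}\,.
\eq
Since $\Pi_J$ commutes with $\mR_j$ for $j\neq k$, any ordering which starts with $I$ may again be used in place of $\mW_I$. At $z=x$, $\nu={\bf1}=(1,\dots,1)$ these matrices give the symbol of $K_k$:
\beq\label{symbol}
[K_k,q_a]=\sum_{|J|=k,\ J\ni a}V_J-\bar v_k\,.
\eq

\begin{lemma}\label{lemid}
Let $\mP e_{w_1w_2\dots w_N}=e_{w_2\dots w_Nw_1}$. For every letter $a$
\beq\label{ident}
\sum_{i=1}^N\ \prod_{j\neq i}\phi(z_{ji})\ \mW_{\{i\}^c}^{-1}\,\mP\,\Pi_a\,\mW_i=\prod_{b\neq a}\phi(q_{ba})\ {\rm Id}\,.
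\eq
\end{lemma}
\begin{proof}
Add a letter $0$ with a variable $q_0$, and put $\ti\mR_j(z)=\phi(z)\mR_j(z)$. Let $w,w'$ be words in $1,\dots,N$, and let $w''$ be $w'$ with $a$ replaced by $0$. Denote by $L(u)$ the coefficient of $e_{aw''}$ in
$$
\ti\mR_1(z_1-u)\cdots\ti\mR_N(z_N-u)\,e_{w0}\,.
$$
The factor $\ti\mR_j$ acts on the letter $w_j$ and on some letter $d_j$ in the place $j+1$, where $d_N=0$. There are two possibilities:
\begin{itemize}
\item it exchanges them with the weight $\phi(q_{w_j}-q_{d_j})$, and $d_{j-1}=d_j$;
\item it keeps them with the weight $\phi(z_j-u,q_{w_j}-q_{d_j})$, and $d_{j-1}=w_j$.
\end{itemize}
At the end $d_0=a$. The multipliers of these weights telescope, so $L(u+1)=L(u)$ and $L(u+\tau)=e^{2\pi\imath q_{a0}}L(u)$. Since $\ti\mR_j(z)$ has the residue ${\rm Id}$ at $z=0$, it follows that
\beq\label{Lu}
L(u)=\sum_i\phi(z_i-u,q_{a0})\,L_i\,,
\eq
where $L_i$ is the same coefficient with $u=z_i$ and with the $i$-th factor omitted.

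Up to the scalar $\prod_{j\neq i}\phi(z_{ji})$, the factors with $j<i$ form $\mW_i$ in the places $1,\dots,N$, and those with $j>i$ form $\mW_{\{i\}^c}^{-1}$ in the places $2,\dots,N+1$. The two groups commute. Applying the first group first, we see that $L_i$ is regular at $q_0=q_a$, and that its value there is the $(w',w)$ entry of the $i$-th term of (\ref{ident}).

On the other hand, $L(u)$ has a pole at $q_{a0}=0$ only if one factor acts on the pair $(a,0)$. This factor must keep the pair, and all other factors must exchange. Then $w'=w$, and the residue is $\prod_{b\neq a}\phi(q_{ba})$. Comparison of the residues in (\ref{Lu}) gives (\ref{ident}).
\end{proof}

\begin{predl}\label{prV}
The matrices $V_a$ commute, and $V_J=U_J(q)^{-1}\prod_{a\in J}V_a$. Their joint eigenvalues $v$ satisfy
\beq\label{level}
h_k(q,v)=h_k(z,\nu)\,,\qquad k=1,\dots,N\,.
\eq
If (\ref{level}) has $N!$ distinct solutions, then each of them is a joint eigenvalue of multiplicity one. Here we assume that all $U(z_{ij})$ and $U(q_{ab})$ are finite and nonzero.
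\end{predl}
\begin{proof}
The first statement follows from the relation
\beq\label{prod}
V_JV_a=\prod_{b\in J}U(q_{ab})\ V_{J\cup\{a\}}\,,\qquad a\notin J\,,
\eq
which we now prove. If $i\in I$, use an ordering which starts with $i$ and continues with the rest of $I$. It shows that $\Pi_J^I\Pi_a^i$ is conjugate to $\Pi_J\Pi_a=0$. Group the remaining terms according to $I'=I\cup\{i\}$ and conjugate them by $\mW_{I'}$. They then act only in the first $|J|+1$ places, and they vanish unless the letters in these places form $J\cup\{a\}$. So it suffices to consider $N=|J|+1$, where we need
$$
\sum_i\prod_{j\neq i}U(z_{ij})\ \mW_{\{i\}^c}^{-1}\Big(\Pi_{\{a\}^c}\mW_{\{i\}^c}\mW_i^{-1}\Pi_a\Big)\mW_i=\prod_{b\neq a}U(q_{ab})\ {\rm Id}\,.
$$
Here $\mW_{\{i\}^c}\mW_i^{-1}=\mR_{N-1}\cdots\mR_1$, with the arguments $z_{ij}$, $j\neq i$. The projectors force $a$ to move from the first place to the last one. Hence the bracket equals $\mP\Pi_a\prod_{b\neq a}\phi(q_{ab})/\prod_{j\neq i}\phi(z_{ij})$, and the required identity is (\ref{ident}).

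Equations (\ref{level}) follow from $\sum_{|J|=k}\Pi_J={\rm Id}$.

The system $h_1=\dots=h_N=0$ has only the solution $v=0$: if exactly $k>0$ of the $v_a$ are nonzero, then $h_k\neq0$. By the B\'ezout theorem, (\ref{level}) has $N!$ solutions counted with multiplicity. As $\hbar\to0$ the $\mR_j$ tend to plain exchanges, and $V_ae_w\to\nu_ie_w$ for $w_i=a$. So for distinct $\nu_i$ and small $\hbar$ there are $N!$ distinct joint eigenvalues, and they exhaust the solutions. The set of $(\hbar,z,\nu,q)$ with $N!$ distinct solutions is therefore the complement of a proper analytic subset, and it is connected. On this set the multiplicity of each solution as a joint eigenvalue is locally constant. Hence all these multiplicities equal one.
\end{proof}

From now on $z=x$ and $\nu={\bf1}$. The matrices $V_a$ then satisfy an operator version of (\ref{RS}).

\begin{lemma}\label{lemN}
For every $M$ we have $[K_1,V_a]=-\sum_{b\neq a}f(q_{ab})V_aV_b$.
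\end{lemma}
\begin{proof}
Put $\nabla_i=\mW_i^{-1}\circ(M\p_{z_i}+\delta_1)\circ\mW_i$. All matrices depend only on differences of the variables, so $[K_1,V_a]=\sum_{i,j}[\nabla_i,\Pi_a^j]$ at $z=x$. The terms with $i=j$ vanish. For $i\neq j$ we show in Appendix B that
\beq\label{two}
[\nabla_i,\Pi_a^j]+[\nabla_j,\Pi_a^i]=Mf(z_{ij})\big(\Pi_a^i-\Pi_a^j\big)-\sum_{b\neq a}\frac{U'(q_{ab})}{U(z_{ij})}\,\Pi_{\{a,b\}}^{\{i,j\}}\,.
\eq
Sum over $i<j$. The first term disappears at $z=x$, and the second one gives $-\sum_bU'(q_{ab})V_{\{a,b\}}$. It remains to use (\ref{prod}).
\end{proof}

\section{Solitons near the equilibrium position}\label{sect4}

\subsection{Tau-function}
In this Section a tilde marks elliptic functions of modulus $N\tau$. Let $\ell(\la)=\ti\phi(N\hbar,\la)$. For $m=1,\dots,N-1$ choose $\la_m^\pm$ such that
\beq\label{node}
\la_m^+=\la_m^-+m\tau\,,\qquad \ell(\la_m^-)/\ell(\la_m^+)=t^m\,.
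\eq
The ratio is an elliptic function of order two in $\la_m^-$. So solutions exist, and $\ell(\la_m^\pm)\neq0,\infty$ at a solution. Put
\beq\label{eps}
\ve_m=2\pi\imath m+N\big(\ti E_1(\la_m^+)-\ti E_1(\la_m^-)\big)\,.
\eq
We will see that this agrees with the notation of Section \ref{sect2}. Our first genericity condition is
\begin{itemize}
\item[(C1)] the points $\la_m^\pm$ are distinct modulo $\mZ+N\tau\mZ$, and the numbers (\ref{eps}) are linearly independent over $\mQ$.
\end{itemize}
For $S\subset\{1,\dots,N-1\}$ write $\|S\|=\sum_{m\in S}m$ and $y_S=\prod_{m\in S}y_m$. Define
\beq\label{tau}
\mT(u;y)=\sum_S\kappa_S\,y_S\,\theta_{\|S\|}(u)\,,\qquad\theta_j(u)=e^{2\pi\imath ju}\,\ti\vth(Nu+j\tau)\,,
\eq
$$
\kappa_S=\prod_{m\in S}\frac{\ti\vth'(0)}{\ti\vth(m\tau)}\prod_{m<l,\ m,l\in S}\frac{\ti\vth(\la_m^+-\la_l^+)\,\ti\vth(\la_l^--\la_m^-)}{\ti\vth(\la_m^+-\la_l^-)\,\ti\vth(\la_l^+-\la_m^-)}\neq0\,.
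$$
All $\theta_j$ have the same quasi-periodicity on $\Gamma$ as $\theta_0(u)={\rm const}\prod_a\vth(u-x_a)$, and
\beq\label{thshift}
\theta_j\big(u+\tfrac1N\big)=-e^{2\pi\imath j/N}\theta_j(u)\,.
\eq
Therefore, for $y$ in a small ball around $0\in\mC^{N-1}$,
\beq\label{zeros}
\mT(u;y)=\rho(y)\prod_{a=1}^N\vth\big(u-q_a(y)\big)\,,\qquad q_a(y)=x_a-\frac1N\sum_my_me^{2\pi\imath mx_a}+O(y^2)\,,
\eq
where $\rho$ and $q_a$ are holomorphic and $\rho\neq0$. The formula $q_a=q_a(y)+c$ defines local coordinates $(y,c)$ on the space of positions. Put
\beq\label{xi}
\xi=\sum_m\ve_my_m\p_{y_m}\,,\qquad v_a(y)=1+\xi q_a(y)\,.
\eq

\begin{predl}\label{prS}
Assume (C1). Then $q_a(s)=s+q_a(y_1e^{\ve_1s},\dots,y_{N-1}e^{\ve_{N-1}s})$ solves (\ref{RS}), the roots of (\ref{quad}) are $\ve_m$ and $-\ve_{N-m}$, and $h_k(q(y),v(y))=h_k(x,{\bf1})$ for all $k$.
\end{predl}
\begin{proof}
Let $X=N(u-s)$ and $e(\la)=\ell(\la)^{-u/\hbar}e^{Ns\ti E_1(\la)}$. Choose the logarithms so that $\ln\ell(\la_m^-)-\ln\ell(\la_m^+)=2\pi\imath m\hbar$. Introduce a column, a row and a matrix:
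$$
\psi_m=y_me(\la_m^+)\ti\phi(X,\la_m^+)\,,\qquad\psi_l^*=\frac{\ti\phi(X,-\la_l^-)}{e(\la_l^-)}\,,\qquad
D_{ml}=\delta_{ml}+y_m\frac{e(\la_m^+)}{e(\la_l^-)}\,\ti\phi(X,\la_m^+-\la_l^-)\,.
$$
Expansion in principal minors and (\ref{Frob}) give $\ti\vth(X)\det D=\mT(u-s;ye^{\ve s})$. The zeros of this function are $q_a(s)$. From (\ref{Fay}) and (\ref{Fay2}) we obtain
$$
\p_sD=N\psi\psi^*\,,\qquad D(u-\hbar)-D(u)=\psi(u)\psi^*(u-\hbar)\,,
$$
$$
\p_s\psi(u)=N\psi(u-\hbar)+\Big(\p_s\ln\frac{\ti\vth(X-N\hbar)}{\ti\vth(X)}-N\ti E_1(N\hbar)\Big)\psi(u)\,.
$$
Let $\Phi=D^{-1}\psi$. Then $N\psi^*\Phi=\p_s\ln\det D$, and the three relations combine into
\beq\label{lin}
\p_s\Phi(u)=N\Phi(u-\hbar)+Z(u)\Phi(u)\,,\qquad Z(u)=\sum_b\dot q_b\big(E_1(u-q_b)-E_1(u-\hbar-q_b)\big)+{\rm const}\,.
\eq

We now use the pole expansion, as in \cite{KZ}. For small generic $y$ the function $\Phi$ is regular at $q_a\pm\hbar$, and $\Phi=\al/(u-q_a)+\be+\dots$ near $q_a$. Here $\al\neq0$, because $\p_s\ln\det D$ has a pole at $q_a$. Let $Z_0$ and $Z_1$ be the constant terms of $Z$ at $q_a$ and at $q_a+\hbar$, and let $\Phi_1=\Phi(q_a+\hbar)$. Expanding (\ref{lin}) at these two points, we find
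$$
\dot\al=\dot q_a\be+Z_0\al\,,\qquad N\al=\dot q_a\Phi_1\,,\qquad\dot\Phi_1=N\be+Z_1\Phi_1\,.
$$
Hence $\ddot q_a/\dot q_a=Z_0-Z_1=-\sum_{b\neq a}\dot q_bf(q_{ab})$, which is (\ref{RS}).

By (\ref{zeros}), the part of (\ref{RS}) which is linear in $y_m$ says that $\ve_m$ solves (\ref{quad}). Then $-\ve_{N-m}$ solves it too, and these two roots are distinct by (C1). Finally, the holomorphic function $h_k(q(y),v(y))$ is annihilated by $\xi$. By (C1) it is constant.
\end{proof}

\subsection{Non-degeneracy}
The second genericity condition is
\begin{itemize}
\item[(C2)] the system $h_k(q,v)=h_k(x,{\bf1})$, $k=1,\dots,N$, has $N!$ distinct solutions for generic $q$.
\end{itemize}
Under (C1) and (C2), Propositions \ref{prV} and \ref{prS} provide a row $C(y)=(C_w(y))$ such that
\beq\label{C}
C(y)\,V_a\big(q(y)\big)=v_a(y)\,C(y)\,,\qquad a=1,\dots,N\,.
\eq
For generic $y$ it is unique up to a factor. We take for $C$ a row of the adjugate matrix of $\sum_a\be_a(V_a-v_a)$, with generic constants $\be_a$, which does not vanish identically. Then $C$ is holomorphic near $y=0$. The last condition is
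\begin{itemize}
\item[(C3)] the function $\displaystyle F(y,c)=\sum_wC_w(y)\prod_{j=1}^N\vth\big(q_{w_j}(y)+c-x_j+j\hbar\big)$ is not identically zero.
\end{itemize}
Note that $F=C\iota_xg$ for $M=1$ and $g=\vth^{\otimes N}$.

\begin{lemma}\label{lemgen}
On a dense subset of some nonempty open set of admissible parameters one can choose $\la_m^\pm$ so that (C1)-(C3) hold and $C\mW_N=C$. Moreover, (C1)-(C3) can be satisfied for almost all admissible parameters.
\end{lemma}
\begin{proof}
Let $\hbar$ vary in a small disc on which $|t|\neq1$, and let ${\rm Im}\,\tau\to\infty$. Then $\phi(z,u)\to\pi\cot\pi z+\pi\cot\pi u$.

{\em Condition (C1).} Equation (\ref{node}) tends to $\cot\pi\la_m^-+\imath=2\imath(t^m-1)/(t^N-1)$. Its roots are simple, finite and distinct modulo $\mZ$ for distinct $m$. We take the nearby roots of (\ref{node}). Then the $\la_m^\pm$ are distinct, and
\beq\label{epstrig}
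\ve_m\to2\pi\imath\Big(m-N\,\frac{t^m-1}{t^N-1}\Big)\,.
\eq
These limits are linearly independent functions of $t$. So each nontrivial rational relation between the $\ve_m$ defines a proper analytic subset, and (C1) holds on a dense set.

{\em Condition (C2).} In the limit we have Macdonald's identities \cite[III.1, VI.3]{Macd}
\beq\label{Mac}
\sum_{|I|=k}A_I=\varkappa^{k(N-k)}t^{-k(k-1)/2}\,{\sf e}_k(1,t,\dots,t^{N-1})\,,\qquad
\sum_w\mu_w=\varkappa^{N(N-1)/2}\prod_{j=1}^N\frac{t^j-1}{t-1}\,.
\eq
Here $\varkappa=2\pi\imath/(t-1)$, $\mu_w=\prod_{i<j}\phi(q_{w_i}-q_{w_j})$, and ${\sf e}_k$ are the elementary symmetric polynomials. If all $|{\rm Im}\,q_{ab}|\to\infty$, then $U(q_{ab})\to\varkappa^2t$. Since $h_k(x,{\bf1})=A^{-k}\sum_IA_I$, the solutions of the system tend to the $N!$ permutations of $\varkappa^{N-1}A^{-1}(1,t,\dots,t^{N-1})$. Thus (C2) holds in the limit, and hence for large ${\rm Im}\,\tau$.

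{\em Condition (C3).} We first find the limit of $v(y)$. By the product formula for $\ti\vth$, the term of $\mT/\ti\vth'(0)$ with $S=\{m_1<\dots<m_p\}$ is $O(|e^{2\pi\imath\tau}|^d)$, where
$$
d=\sum_{r=1}^{p-1}\Big(m_1+\dots+m_{p-r}-\max(\|S\|-rN,0)\Big)\,.
$$
Each summand is positive because $m_i<N$. So only the terms with $p\leq1$ survive:
$$
\frac{\mT(u;y)}{\ti\vth'(0)}\to e^{-\pi\imath Nu}B(u;y)\,,\qquad B(u;y)=\frac{e^{2\pi\imath Nu}-1}{2\pi\imath}+\sum_my_me^{2\pi\imath mu}\,.
$$
By (\ref{epstrig}), the function $B=B(u-s;ye^{\ve s})$ satisfies $\p_sB=-\frac{2\pi\imath N}{t^N-1}\big(B(u+\hbar)-B(u)\big)$. Hence $v_a$ is a constant multiple of $B(q_a+\hbar)/B'(q_a)$. Fixing the constant at $y=0$, we obtain $v_a=A^{-1}\prod_{b\neq a}\phi(q_{ab})$ in the limit.

Next, in the limit $\phi(z,q)+\phi(-q)=\phi(z)$, so the row $\mu=(\mu_w)$ satisfies $\mu\mR_j=\mu$. Also $\mu\mP\Pi_a=\mu\Pi_a\prod_{b\neq a}\phi(q_{ba})/\phi(q_{ab})$. Multiplying (\ref{ident}) by $\mu$ on the left, we get $\mu V_a=A^{-1}\prod_{b\neq a}\phi(q_{ab})\,\mu$. For a fixed generic $y$ the limiting spectrum is simple, so the line spanned by $C(y)$ tends to the line spanned by $\mu$.

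As ${\rm Im}\,c\to\infty$, the leading term of $\prod_j\sin\pi(q_{w_j}+c-x_j+j\hbar)$ does not depend on $w$. Since $\sum_w\mu_w\neq0$ by (\ref{Mac}), condition (C3) holds in the limit, and hence for large ${\rm Im}\,\tau$.

{\em The equality $C\mW_N=C$.} The matrices $\mR_j(z)$ are $1$-periodic. By (\ref{xprime}) and (\ref{VJ}) it follows that $\mW_N$ commutes with the $V_a$ and that $\mW_N^N={\rm Id}$. So $C\mW_N$ equals $C$ times an $N$-th root of unity. For large ${\rm Im}\,\tau$ this root is $1$, because $\mu\mW_N=\mu$.

{\em Almost all parameters.} Continue the chosen $\la_m^-$ analytically to a connected covering of the complement of their branch locus. Each of (C1)-(C3) fails only on a countable union of analytic subsets of this covering; for (C3), use the Taylor coefficients at $y=0$ of the whole adjugate matrix applied to $\iota_x\vth^{\otimes N}$. We have shown that these subsets are proper.
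\end{proof}

\section{Diagonalization of the Hamiltonians}\label{sect5}

\subsection{Generating function}
Assume (C1)-(C3). Let ${\bf g}(\la)\in\mC^M$ be the vector with the components (\ref{gl}). Define
\beq\label{Psi}
\Psi(y,c)=\frac{\rho(y)^{M-1}}{F(y,c)}\sum_wC_w(y)\bigotimes_{j=1}^N{\bf g}\Big(q_{w_j}(y)+c-\frac{x_j-j\hbar}{M}\Big)\in\mH\,.
\eq
This function is meromorphic for small $y$ and all $c$, and it does not depend on the normalization of $C$. For $g\in\mH^*$ we have $\langle g,\Psi\rangle=\rho^{M-1}F^{-1}C\iota_xg$.

Denote by $\mU_M$ the space of all functions $\langle g,\Psi\rangle$. Comparison of the quasi-periodicity in (\ref{iota}) shows that multiplication by the symmetric function $\prod_a\vth(q_a)$ maps $\iota_x\Theta_M^{\otimes N}$ into $\iota_x\Theta_{M+1}^{\otimes N}$. By (\ref{zeros}),
\beq\label{raise}
\mU_1=\mC\,,\qquad\mT(-c;y)\,\mU_M\subset\mU_{M+1}\,.
\eq

Consider the holomorphic vector fields
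\beq
\xi_k=\sum_a\Big(\sum_{|J|=k,\ J\ni a}\frac{v_J(y)}{U_J(q)}-\bar v_k\Big)\p_{q_a}\,.
\eq
By (\ref{epsk}), (\ref{zeros}) and (\ref{xi}), in the coordinates $(y,c)$
\beq\label{xik}
\xi_1=\xi\,,\qquad\xi_k(y_m)=\ve_m^{\{k\}}y_m+O(y^2)\,,\qquad\xi_k(c)=O(y)\,.
\eq
Fix a small ball $\mathcal O$ in the $y$-space on which all $y_m\neq0$, $C\neq0$ and the $V_a$ have simple joint spectrum.

\begin{predl}\label{prPsi}
There are holomorphic functions $\gamma_k(y)$ on $\mathcal O$, independent of $M$, such that
\beq\label{Schr}
-M\bH_k\Psi=\big(\xi_k+(M-1)\gamma_k\big)\Psi\,.
\eq
The function $\gamma_1$ is constant.
\end{predl}
\begin{proof}
Let $\mathcal A$ be the commutative algebra of polynomials in the $V_a$ with coefficients holomorphic on $\mathcal O\times\mC$. By (\ref{symbol}) and Proposition \ref{prV}, the commutator of $K_k$ with a scalar function lies in $\mathcal A$. Together with Lemma \ref{lemN} this gives $[K_1,\mathcal A]\subset\mathcal A$. For any $k$,
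$$
[K_k,V_a]=[K_k,[K_1,q_a]]=[K_1,[K_k,q_a]]\in\mathcal A\,.
$$
So $[K_k,\cdot\,]$ is a derivation of $\mathcal A$, and a derivation of a commutative algebra annihilates its idempotents. Thus $K_k$ commutes with the rank one spectral projector for the eigenvalue $v(y)$. It follows that
$$
C\circ K_k=(\xi_k+d_k+Md'_k)\circ C
$$
for some scalar functions $d_k,d_k'$. By (\ref{Kk}) they depend neither on $M$ nor on $c$. For $M=1$ relation (\ref{inter}) gives $(\xi_k+d_k+d_k')F=0$. For general $M$ it then gives (\ref{Schr}) with $\gamma_k=d_k'-\xi_k\ln\rho$.

To prove that $\gamma_1$ is constant, take $M=2$. By Lemma \ref{lemG} all spaces $\ker(\bH_1-\la)^r$ have even dimension. So the minimal polynomial $\chi$ of $-2\bH_1$ has degree at most $2^{N-1}$. By (\ref{raise}) and (\ref{Schr}) we have $\chi(\xi+\gamma_1)\,\mT(-c;y)=0$. Fix $y\in\mathcal O$ and restrict this equation to the trajectory $ye^{\ve s}$. Then $\chi(\p_s)$ annihilates
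$$
\exp\Big(\int_0^s\gamma_1(ye^{\ve s'})\,ds'\Big)\sum_S\kappa_Sy_S\,\theta_{\|S\|}(-c)\,e^{\ve_Ss}\,,\qquad\ve_S=\sum_{m\in S}\ve_m\,,
$$
for all $c$. By (\ref{thshift}) the functions $\theta_j$ and $\theta_{j+m}$ are linearly independent for $0<m<N$. Lemma \ref{lemexp} from Appendix C now shows that $\gamma_1$ is constant along the trajectory. The term with $S=\varnothing$ shows that $\gamma_1(y)$ is a root of $\chi$. A continuous function on $\mathcal O$ with finitely many values is constant.
\end{proof}

\subsection{Eigenvalues and eigenvectors}

\paragraph{The first Hamiltonian.} By Proposition \ref{prPsi} the spaces $\mU_M$ are invariant under $\xi$. Suppose that $y^np(c)\in\mU_M$, where $y^n=\prod_my_m^{n_m}$. Its product with $\mT(-c;y)$ lies in $\mU_{M+1}$. The $2^{N-1}$ terms of this product are eigenfunctions of $\xi$ with distinct eigenvalues, so each of them lies in $\mU_{M+1}$.

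Every $n\in\{0,\dots,M-1\}^{N-1}$ is the sum of the indicator vectors of some subsets $S_1,\dots,S_{M-1}$. Since all $\kappa_S\neq0$, induction on $M$ gives
\beq\label{mono}
y^np_n(c)\in\mU_M\,,\qquad p_n(c)=\prod_{j=1}^{M-1}\theta_{\|S_j\|}(-c)\,.
\eq
The map $g\mapsto\langle g,\Psi\rangle$ from $\mH^*$ onto $\mU_M$ intertwines $-M\bH_1^T$ with $\xi+(M-1)\gamma_1$. Hence $-M\bH_1$ has the $M^{N-1}$ distinct eigenvalues $(M-1)\gamma_1+\sum_mn_m\ve_m$. By Lemma \ref{lemG} each eigenspace $\mH(n)$ has dimension at least $M$. Since $\dim\mH=M^N$,
\beq\label{decomp}
\mH=\bigoplus_n\mH(n)\,,\qquad\dim\mH(n)=M\,.
\eq

\paragraph{Higher Hamiltonians.} The space $\mH(n)$ is irreducible under $G$ and ${\bf\Lambda}$. So $\bH_k$ acts on it as a scalar, which we call $\mE_k(n)$. The function (\ref{mono}) is the image of a covector from $\mH(n)^*$. Therefore (\ref{Schr}) gives
$$
-M\big(\mE_k(n)-\mE_k(0)\big)=\xi_k\ln\frac{y^np_n(c)}{p_0(c)}\,.
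$$
This identity extends analytically from $\mathcal O$ to a neighbourhood of $y=0$. Let $y\to0$ along a generic ray, with generic $c$. By (\ref{xik}) the right hand side tends to $\sum_mn_m\ve_m^{\{k\}}$. The average of $\mE_k(n)$ over $n$ is $\bar\mE_k$, and we arrive at (\ref{main}).

\paragraph{Eigenvectors.} Let $g\in\mH(n)^*$. The function $h=\langle g,\Psi\rangle$ satisfies $\xi h=(\sum_mn_m\ve_m)h$. For generic $c$ it is a quotient of two power series in $y$. If $h\neq0$, then (C1) implies that the quotient of their lexicographically lowest terms is a multiple of $y^n$. Subtracting this multiple from $h$ gives another solution, which must vanish by the same argument. Hence $h=y^np(c)$, and
\beq\label{expand}
\Psi(y,c)=\sum_{n\in\{0,\dots,M-1\}^{N-1}}y^n\,\Psi_n(c)\,,\qquad\Psi_n(c)\in\mH(n)\,.
\eq
By (\ref{mono}), none of the $\Psi_n$ vanishes identically.

\paragraph{Twisted translation.} Assume in addition that $C\mW_N=C$. Lemma \ref{lemFP}, (\ref{xprime}) and (\ref{QL}) give
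$$
(\iota_xG^Tg)(q)=-(\mW_N\iota_xg)\big(q_1-\tfrac1{NM},\dots,q_N-\tfrac1{NM}\big)\,.
$$
For $M=1$ we have $G=1$, so $F(y,c-\frac1N)=-F(y,c)$. For general $M$ we obtain $G^M\Psi(y,c)=(-1)^{M-1}\Psi(y,c-\frac1N)$. By (\ref{mono}) and (\ref{thshift}),
\beq\label{mom}
G^M\big|_{\mH(n)}=\exp\Big(\frac{2\pi\imath}{N}\sum_mm\,n_m\Big)\,.
\eq

\subsection{Arbitrary admissible parameters}
We have shown that
\beq\label{char}
\det\Big(\la-\sum_k\be_k\bH_k\Big)=\prod_n\Big(\la-\sum_k\be_k\mE_k(n)\Big)^M\qquad\hbox{for all }\la,\be_k\,,
\eq
with $\mE_k(n)$ given by (\ref{main}), for the parameters of Lemma \ref{lemgen}. By (\ref{swap}) the right hand side is symmetric in the roots of each equation (\ref{quad}). So both sides are holomorphic on the connected set of admissible parameters, and (\ref{char}) holds everywhere on it. For commuting matrices this identity determines the joint spectrum.

Similarly, $\prod_{n\neq n'}(\mE_1(n)-\mE_1(n'))$ is holomorphic and not identically zero. Whenever the vectors $(\mE_1(n),\dots,\mE_{N-1}(n))$ are distinct, the joint generalized eigenspaces have dimension $M$. By Lemma \ref{lemG} they are irreducible, so they are true eigenspaces, and $G$ has simple spectrum on each of them.

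Finally, (\ref{mom}) extends along any path of admissible parameters: add a multiple of $G^M$ to the matrix in (\ref{char}) and continue the roots. For $m\neq N/2$ the substitution (\ref{swap}) preserves $\sum_m m\,n_m$ modulo $N$. So for even $N$ only the sign of $\ve_{N/2}$ has to be specified, and we take it by continuation from (\ref{epstrig}).

\section{Other equilibrium positions and limits}\label{sect6}

\subsection{Modular family}
Let $\varpi,\varpi\tau'$ be any basis of $\Gamma$ with ${\rm Im}\,\tau'>0$. The positions $z_j=\varpi x_j$ form the modular family of equilibria considered in \cite{KL2}. Consider the Hamiltonians $\bH_k(\varpi x)$ for $\hbar\notin\Gamma+\frac\varpi N\mZ$.

We have $\phi(z,u|\tau)=\varpi^{-1}e^{\be zu}\phi(z/\varpi,u/\varpi|\tau')$ with a constant $\be$. The coefficient of $T_\al\otimes T_\al^{-1}$ in (\ref{BB}) is determined by its poles, its residue and its multipliers. These multipliers differ from those of $\phi(z,\hbar/M)$ by the character of $\Gamma$ which comes from the intersection pairing with $\al_1+\al_2\tau$. So the change of basis relabels $\al$ by an element of ${\rm SL}_2(\mZ)$. This preserves the commutation relations of the $T_\al$, and is therefore realized, up to scalar factors, by conjugation with some $g\in{\rm GL}_M$. Thus
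$$
\bar R^\hbar(z|\tau)=e^{\be'z}\,(g\otimes g)\,\bar R^{\hbar/\varpi}(z/\varpi|\tau')\,(g\otimes g)^{-1}\,.
$$
Hence $\bH_k(\varpi x)$ is conjugate, up to an additive scalar, to $\varpi^{k(k-1)-1}\bH_k$ with the parameters $(\hbar/\varpi,\tau')$. The scalar is fixed by the trace. We conclude that (\ref{main}) remains valid if $x_j$ is replaced by $\varpi x_j$ in the arguments of $U$, $f$, $f'$ and $E_1$ in (\ref{mean}), (\ref{quad}) and (\ref{epsk}).

\subsection{Trigonometric models}
As ${\rm Im}\,\tau\to\infty$ the matrix (\ref{BB}) tends to the $\mZ_M$-invariant trigonometric $R$-matrix, which for $M=2$ is the symmetric 6-vertex one. Other limits arise if one first conjugates by $g\otimes g$ with $g$ independent of $z$, see \cite[Section 6]{MZ2}. This does not change (\ref{char}), so all these models have the same eigenvalues. In the limit (\ref{mean}) and (\ref{epstrig}) give
$$
\bar\mE_1=\frac{M-1}{2M}\,\pi N\big(\cot\pi\hbar-N\cot\pi N\hbar\big)=-\frac{M-1}{2M}\sum_m\ve_m\,.
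$$
Therefore, for $t^N\neq1$,
\beq\label{trig}
\mE_1^{\rm trig}(n)=\frac{2\pi\imath}{M}\sum_{m=1}^{N-1}n_m\Big(N\,\frac{t^m-1}{t^N-1}-m\Big)\,.
\eq
The chain of \cite{Uglov,LPS} involves a gauge transformation which depends on $z$, and it is not covered by (\ref{trig}).

\subsection{Non-relativistic models}
As $\hbar\to0$ we have $\bar R={\rm Id}+\hbar\bar r+O(\hbar^2)$ and $\bH_1=\hbar\mH_2+O(\hbar^2)$, with $\mH_2$ from (\ref{SZ}). Also $f=-\hbar^2\wp'+O(\hbar^4)$. Dividing (\ref{quad}) by $\hbar^2$ and passing to the limit in (\ref{char}), we find the eigenvalues of $\mH_2$:
\beq\label{nonrel}
\frac{M-1}{M}\sum_{i>j}E_2(x_{ij})+\frac1M\sum_{m=1}^{N-1}\Big(n_m-\frac{M-1}2\Big)\Omega_m\,,\qquad
\Omega_m^2=\sum_{j=1}^{N-1}\wp''(x_j)\big(1-\cos2\pi mx_j\big)\,.
\eq
In the trigonometric limit they become $\frac{2\pi^2}{M}\sum_mn_m\,m(N-m)$. This is the setting of \cite{FK,KLef}.

\paragraph{Remark.} Jordan blocks can occur when levels collide. Take $M=2$, $N=3$ and $\tau$ with $\wp''(\frac13)=0$. Such a $\tau$ exists, since for the hexagonal lattice $\wp''=6\wp^2$ and the zeros of $\wp$ have order three on the curve. Then $\mH_2$ has only one eigenvalue by (\ref{nonrel}). It is not scalar, because the two-spin terms of $\p\bar r(z)$ vanish only at half-periods.

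\section{Conclusion}

We solved the spectral problem for the Hamiltonians of \cite{MZ2}. The results of Sections \ref{sect2}-\ref{sect5} give the first two theorems.

\begin{theor}\label{th1}
Let $M\geq1$, $N\geq2$, ${\rm Im}\,\tau>0$ and $\hbar\notin\frac1N\mZ+\tau\mZ$. The joint eigenvalues of the Hamiltonians (\ref{Hk}), listed with algebraic multiplicities, are
$$
\mE_k(n)=\bar\mE_k+\frac1M\sum_{m=1}^{N-1}\Big(\frac{M-1}{2}-n_m\Big)\ve_m^{\{k\}}\,,\qquad k=1,\dots,N-1\,,
$$
where each $n\in\{0,\dots,M-1\}^{N-1}$ is taken $M$ times. The numbers $\bar\mE_k$ and $\ve_m^{\{k\}}$ are given by (\ref{mean}), (\ref{quad}) and (\ref{epsk}).
\end{theor}

For $M=2$ this is the spectrum of $N-1$ free fermionic modes, taken twice.

\begin{theor}\label{th2}
Suppose that the $M^{N-1}$ joint eigenvalues in Theorem \ref{th1} are distinct. Outside a proper analytic subset of the parameters this is true already for the numbers $\mE_1(n)$. Then the Hamiltonians are diagonalizable, and $\bH_1,\dots,\bH_{N-1},G$ have simple joint spectrum. In particular, they generate a maximal commutative subalgebra of ${\rm End}(\mH)$. The eigenvalues of $G$ on the eigenspace $\mH(n)$ are the $M$-th roots of (\ref{mom}), where for even $N$ the sign of $\ve_{N/2}$ is continued from (\ref{epstrig}).

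For almost all admissible parameters conditions (C1)-(C3) can be satisfied. The function (\ref{Psi}) is then a polynomial in $y$, and for generic $c$ its coefficient at $y^n$ is a nonzero vector which generates $\mH(n)$ under $G$ and ${\bf\Lambda}$.
\end{theor}

Section \ref{sect6} gives

\begin{theor}\label{th3}
Theorem \ref{th1} holds for the positions $z_j=\varpi j/N$, where $\varpi$ is any primitive period and $\hbar\notin\Gamma+\frac\varpi N\mZ$, with $x_j$ replaced by $z_j$ in the arguments of $U,f,f',E_1$. The eigenvalues of $\bH_1$ in the trigonometric limits of Section \ref{sect6} are (\ref{trig}). The eigenvalues of the elliptic Sechin-Zotov chain (\ref{SZ}) are (\ref{nonrel}). In each case every $n$ is taken $M$ times.
\end{theor}

The row $C$ in (\ref{Psi}) is the same for all ranks, but it is defined by the linear system (\ref{C}), and we have no product formula for it. It would be useful to find one, as well as expressions for the raising operators of the $N-1$ modes in terms of the spins.

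\section{Appendix}

\subsection{A: Elliptic functions and $R$-matrix}
\def\theequation{A.\arabic{equation}}
\setcounter{equation}{0}
Let $\Gamma=\mZ+\tau\mZ$ and
\beq
\vth(z)=-\sum_{r\in\frac12+\mZ}e^{\pi\imath\tau r^2+2\pi\imath r(z+\frac12)}\,,\qquad
\phi(z,u)=\frac{\vth'(0)\vth(z+u)}{\vth(z)\vth(u)}\,,\qquad E_1=\frac{\vth'}{\vth}\,,\qquad E_2=-E_1'\,.
\eq
Then $\vth(z+1)=-\vth(z)$ and $\vth(z+\tau)=-e^{-\pi\imath\tau-2\pi\imath z}\vth(z)$. The function $\phi(z,u)=\phi(u,z)=-\phi(-z,-u)$ is $1$-periodic in both arguments, and
\beq\label{per}
\phi(z+m\tau,u+n\tau)=e^{-2\pi\imath(mu+nz+mn\tau)}\phi(z,u)\,,\qquad\phi(z,u)\phi(z,-u)=\wp(z)-\wp(u)\,.
\eq
We use the Fay identity, its degeneration and the Frobenius determinant:
\beq\label{Fay}
\phi(z_1,u_1)\phi(z_2,u_2)=\phi(z_1,u_1+u_2)\phi(z_2-z_1,u_2)+\phi(z_2,u_1+u_2)\phi(z_1-z_2,u_1)\,,
\eq
\beq\label{Fay2}
\phi(z,u_1)\phi(z,u_2)=\phi(z,u_1+u_2)\big(E_1(z)+E_1(u_1)+E_1(u_2)-E_1(z+u_1+u_2)\big)\,,
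\eq
\beq\label{Frob}
\det_{1\leq i,j\leq p}\phi(z,a_i-b_j)=\vth'(0)^p\,\frac{\vth\big(z+\sum_i(a_i-b_i)\big)}{\vth(z)}\,\frac{\prod_{i<j}\vth(a_i-a_j)\vth(b_j-b_i)}{\prod_{i,j}\vth(a_i-b_j)}\,.
\eq

Let $Qe_l=e^{2\pi\imath l/M}e_l$ and $\Lambda e_l=e_{l-1}$ for $l\in\mZ_M$. Put $T_\al=Q^{\al_1}\Lambda^{\al_2}$ and $\omega_\al=(\al_1+\al_2\tau)/M$. The Baxter-Belavin $R$-matrix is
\beq\label{BB}
R_{12}(z)=\frac1M\sum_{\al\in\mZ_M\times\mZ_M}e^{2\pi\imath\al_2z/M}\phi\Big(z,\frac\hbar M+\omega_\al\Big)\,T_\al\otimes T_\al^{-1}\,,\qquad\bar R_{12}(z)=\frac{R_{12}(z)}{\phi(\hbar,z)}\,.
\eq
It satisfies the Yang-Baxter equation $\bar R_{12}(z_{12})\bar R_{13}(z_{13})\bar R_{23}(z_{23})=\bar R_{23}(z_{23})\bar R_{13}(z_{13})\bar R_{12}(z_{12})$ and the unitarity relation $\bar R_{12}(z)\bar R_{21}(-z)={\rm Id}$, see \cite{BB,MZ2}. Directly from (\ref{BB}), it commutes with $\Lambda\otimes\Lambda$ and
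\beq\label{Rper}
\bar R_{12}(z+1)=Q_1^{-1}\bar R_{12}(z)Q_1\,,\qquad\bar R_{12}(z+\tau)=e^{2\pi\imath\hbar(M-1)/M}\Lambda_1^{-1}\bar R_{12}(z)\Lambda_1\,.
\eq
The only possible pole of $\bar R$ modulo $\Gamma$ is $z=-\hbar$. By unitarity, $\det\bar R$ has a zero at $z=\hbar$ of the same order as its pole at $-\hbar$, and no other zeros. For generic $\hbar$ the multipliers (\ref{Rper}) fix this order, so that
\beq\label{det}
\det\bar R_{12}(z)={\rm const}\cdot\Big(\frac{\vth(z-\hbar)}{\vth(z+\hbar)}\Big)^{M(M-1)/2}\,.
\eq

\subsection{B: Two-site identity}
Here we prove (\ref{two}). The operators $\nabla_i$ and $\Pi_a^i$ may be computed with any ordering which starts with $i$, since the factors acting in the other places involve neither $z_i$ nor $q_{w_1}$. Use the orderings $\sigma=(i,j,\dots)$ and $(j,i,\dots)$, and conjugate by $\mW_\sigma$. All operators then preserve the planes spanned by two words which differ in the order of the first two letters. Both sides of (\ref{two}) vanish on such a plane unless one of these letters is $a$.

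On the plane with the basis $e_{ab\dots},e_{ba\dots}$ put $z=z_{ij}$ and $q=q_{ab}$. Then
$$
\mR=\mR_1(z)=\frac1{\phi(z)}\mats{\phi(z,q)}{\phi(-q)}{\phi(q)}{\phi(z,-q)}\,,\qquad\mR^{-1}=\mR_1(-z)\,.
$$
The projectors $\Pi_a^i$ and $\Pi_a^j$ become $\Pi={\rm diag}(1,0)$ and $\Pi'=\mR^{-1}\Pi\mR$. Let $\sigma_3=2\Pi-1$. Up to derivatives which commute with all these matrices,
$$
\nabla_i=M\p_z+\sigma_3\p_q\,,\qquad\nabla_j=\mR^{-1}\circ(-M\p_z+\sigma_3\p_q)\circ\mR\,.
$$
The first order terms in the left hand side of (\ref{two}) cancel, because $[\sigma_3,\Pi']+[2\Pi'-1,\Pi]=0$. What remains is
$$
M\Big(\p_z\Pi'-[\mR^{-1}\p_z\mR,\Pi]\Big)+\Big(\sigma_3\p_q\Pi'+[\mR^{-1}\sigma_3\p_q\mR,\Pi]\Big)\,.
$$
Put $\al=\phi(-q)\phi(-z,q)$ and $\be=\phi(q)\phi(z,q)$. Matrix multiplication gives
$$
U(z)\Pi'=\mats{U(z)-U(q)}{\al}{\be}{U(q)}\,,
$$
$$
U(z)\mR^{-1}\p_z\mR=\mats{*}{-\p_z\al}{\p_z\be}{*}\,,\qquad
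U(z)\mR^{-1}\sigma_3\p_q\mR=\mats{*}{\p_q\al}{\p_q\be}{*}\,.
$$
The entries marked by $*$ do not contribute to the commutators. The first bracket equals $f(z)(\Pi-\Pi')$, and the second one equals $-U'(q)/U(z)$ times the identity. This is (\ref{two}).

\subsection{C: Exponential sums}

\begin{lemma}\label{lemexp}
Let $\ve_1,\dots,\ve_r$ be linearly independent over $\mQ$, and let $T(c,s)=\sum_{S\subset\{1,\dots,r\}}T_S(c)e^{\ve_Ss}$ with entire $T_S$. Assume that $T_S$ and $T_{S\cup\{m\}}$ are linearly independent whenever $m\notin S$. Let $\eta(s)$ be a nonzero holomorphic germ. Suppose that one nonzero differential operator in $s$, with constant coefficients and of order at most $2^r$, annihilates $\eta(s)T(c,s)$ for all $c$. Then $\eta(s)=\eta_0e^{\gamma s}$ for some constants $\eta_0,\gamma$.
\end{lemma}
\begin{proof}
Write $Y=\eta T=\sum_{\la\in\Sigma}Y_\la(c,s)e^{\la s}$, where the $Y_\la$ are nonzero and polynomial in $s$. Then $|\Sigma|\leq2^r$, and in the case of equality the $Y_\la$ do not depend on $s$.

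Consider the real vector space of $\mQ$-linear maps $l$ from the $\mQ$-span of $\Sigma$ and the $\ve_m$ to $\mathbb R$. Let $Y^l$ and $T^l$ be the sums of those terms whose exponents maximize $l$. Taking such terms in $Y(c,s)T(c',s)=Y(c',s)T(c,s)$, we see that $Y^l/T^l$ does not depend on $c$.

For $\la\in\Sigma$ let $N_\la$ be the open convex cone of those $l$ for which $\la$ is the unique maximum on $\Sigma$. The union of these cones is dense. The analogous cones for $T$ are the $2^r$ orthants $O_S$, determined by the signs of the $l(\ve_m)$. If $N_\la$ meets $O_S$, then $Y_\la$ is proportional to $T_S$ as a function of $c$. An open convex set which meets two orthants meets two adjacent ones. So, by the assumption on the $T_S$, each $N_\la$ meets at most one orthant. Each orthant meets some $N_\la$, and $|\Sigma|\leq2^r$. We therefore obtain a bijection $S\mapsto\la_S$, and
$$
Y=\sum_S\eta_S\,T_S(c)\,e^{\la_Ss}
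$$
with nonzero constants $\eta_S$.

Let $S'=S\cup\{m\}$ with $m\notin S$, and let $l$ be an interior point of the wall between $O_S$ and $O_{S'}$. Suppose that $\la_{S''}$ maximizes $l$. Adding to $l$ a small element of $N_{\la_{S''}}\cap O_{S''}$ gives a point of $N_{\la_{S''}}$ which lies in $O_S\cup O_{S'}$. Hence $S''$ is $S$ or $S'$. So $Y^l$ contains at most these two terms, while $T^l=T_Se^{\ve_Ss}+T_{S'}e^{\ve_{S'}s}$. Since $Y^l/T^l$ does not depend on $c$, both terms are present and
$$
\eta_Se^{(\la_S-\ve_S)s}=\eta_{S'}e^{(\la_{S'}-\ve_{S'})s}\,.
$$
Thus this exponential is the same for all $S$, and it equals $\eta(s)$.
\end{proof}

\end{document}
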